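\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbf{BA}}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nz}{\smallsetminus\{0\}}

\title[Bad minus Dirichlet via random continued fractions]{Bad minus normed Dirichlet \\ via random continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a unimodular lattice in $\R^2$ with precompact orbit under the diagonal flow. Kleinbock and Rao proved that the badly approximable numbers whose trajectories accumulate at $\Lambda$ form a set of Hausdorff dimension $1$. They deduced that, for any norm $\nu$, the set $\BA\smallsetminus\DI_\nu$ of badly approximable numbers that are not $\nu$-Dirichlet improvable is empty or of full dimension. We give a short elementary proof. For large $L$, any continued fraction with digits at most $L$ that contains all words in these digits, at positions of the right parity, has a trajectory accumulating at $\Lambda$. Choosing blocks of digits independently at random shows that the dimension of the set of such numbers tends to $1$ as $L\to\infty$.
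\end{abstract}

\maketitle

\section{Introduction}

By Dirichlet's theorem, for $\alpha\in\R$ and $T>1$ one can find integers $p,q$ with $|q\alpha-p|\le T^{-1}$ and $0<q<T$. Davenport and Schmidt \cite{DS} asked when $T^{-1}$ can be replaced, for all large $T$, by $cT^{-1}$ with a fixed $c<1$. For irrational $\alpha$ this is possible exactly when $\alpha$ lies in the set $\BA$ of \textit{badly approximable} numbers. These are defined by $\inf_{q\in\N,\,p\in\Z}q|q\alpha-p|>0$, or equivalently as the irrationals with bounded partial quotients.

The same question makes sense for any norm $\nu$ on $\R^2$; see \cite{AD,KR1}. Write $X$ for the space of unimodular lattices in $\R^2$, and put
\begin{equation*}
g_t:=\begin{bmatrix}e^t&0\\0&e^{-t}\end{bmatrix},\quad
u_x:=\begin{bmatrix}1&x\\0&1\end{bmatrix},\quad
v_y:=\begin{bmatrix}1&0\\y&1\end{bmatrix},\quad
\Lambda_\alpha:=u_\alpha\Z^2.
\end{equation*}
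Let $\lambda_\nu(\Lambda)$ be the $\nu$-length of a shortest nonzero vector of $\Lambda\in X$. This is a continuous function on $X$. Its maximum $r_\nu$ is the \textit{critical radius}, and the set $\mathcal L_\nu$ where the maximum is attained is the \textit{critical locus}. One calls $\alpha$ \textit{$\nu$-Dirichlet improvable}, and writes $\alpha\in\DI_\nu$, if for some $c\in(0,1)$ and all large $T$ the set $\operatorname{diag}(cT^{-1},T)\{\nu<r_\nu\}$ contains a nonzero point of $\Lambda_\alpha$.

Both $\BA$ and $\DI_\nu$ can be studied through the set of limit points
\begin{equation*}
\omega(\alpha):=\bigcap_{t_0>0}\overline{g_{\R_{>t_0}}\Lambda_\alpha},
\end{equation*}
which is closed and invariant under all $g_t$, $t\in\R$. The following standard facts are reproved in \S\ref{leaves}.

\begin{prop}[cf.\ \cite{Da,KR1}]\label{dictionary}
Let $\alpha\in\BA$. Then:
\begin{enumerate}
\item[(i)] $\omega(\alpha)$ is compact, so each of its points has a precompact $g_\R$-orbit;
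\item[(ii)] $\alpha\in\DI_\nu$ if and only if $\omega(\alpha)\cap\mathcal L_\nu=\varnothing$.
\end{enumerate}
\end{prop}

The purpose of this note is to give a simpler proof of the main theorem of Kleinbock and Rao in \cite{KR2}.

\begin{thm}[\cite{KR2}, Theorem 1.3]\label{main}
Let $\Lambda\in X$.
\begin{enumerate}
\item[(a)] If $g_\R\Lambda$ is precompact, then $\{\alpha\in\BA:\Lambda\in\omega(\alpha)\}$ meets every nonempty open interval in a set of Hausdorff dimension $1$. Hence so does the larger set
\begin{equation*}
\mathcal S_\Lambda:=\big\{\alpha\in\BA:\Lambda\in\overline{g_{\R_{>0}}\Lambda_\alpha}\big\}.
\end{equation*}
\item[(b)] Otherwise, for each $\alpha\in\BA$ some neighborhood of $\Lambda$ is disjoint from $g_{\R_{>t_0}}\Lambda_\alpha$ for some $t_0>0$.
\end{enumerate}
\end{thm}

The statement about intervals is \cite[Remark 1.4]{KR2}. Together with Proposition \ref{dictionary}, the theorem immediately gives their dichotomy.

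\begin{thm}[\cite{KR2}, Theorem 1.5]\label{dichotomy}
If some lattice in $\mathcal L_\nu$ has a precompact $g_\R$-orbit, then $\dim(\BA\smallsetminus\DI_\nu)=1$. If none does, then $\BA\subset\DI_\nu$.
\end{thm}

We know of two earlier proofs of Theorem \ref{main}. The original one uses minimal vectors to build a cross-section of the flow and to code $\Lambda$ by a two-sided sequence. It then inserts central blocks of that sequence at sparse positions of a continued fraction, and bounds the dimension of the resulting Cantor set by an estimate of Urba\'nski \cite{U}. Einsiedler, Kleinbock and Rao \cite[Theorem 2.5]{EKR} treat far more general homogeneous spaces, using mixing, equidistribution of expanding translates and tree-like sets. For $L_p$-norms, Moshchevitin and Shulga \cite{MS} describe $\DI_\nu$ by continued fraction patterns and determine when $\BA\smallsetminus\DI_\nu$ has full dimension.

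In the proof below no Cantor set has to be tailored to $\Lambda$. Let $E_L$ be the set of irrational $\alpha=[0;a_1,a_2,\dots]$ with all $a_i\le L$. Let $D_L$ consist of those $\alpha\in E_L$ such that every finite word in the digits $1,\dots,L$ appears as $(a_{n+1},\dots,a_{n+k})$ for infinitely many \textit{even} $n$. Finally, put
\begin{equation*}
\delta(\Lambda):=\inf\big\{|x_1x_2|:(x_1,x_2)\in\Lambda\nz\big\},
\end{equation*}
and note that $\delta(g_t\Lambda)=\delta(\Lambda)$. Theorem \ref{main} will follow from two statements.

\begin{prop}\label{limit}
If $\delta(\Lambda)>0$ and $L\ge2/\delta(\Lambda)$, then $\Lambda\in\omega(\alpha)$ for every $\alpha\in D_L$.
\end{prop}

\begin{prop}\label{dimension}
$\dim D_L\to1$ as $L\to\infty$.
\end{prop}

\begin{rem}
Two things shorten the argument. First, we match only the futures of points far back on the orbit of $\Lambda$. The remaining error lies in the contracting direction, so the flow removes it, and no cross-section or two-sided coding is needed. Second, a random continued fraction contains all words automatically, so nothing is inserted and no cost of insertion has to be estimated.

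The ingredients are classical. Producing limit points of geodesics from words in a continued fraction goes back to Artin \cite{Ar}, and it is also the mechanism in \cite{KR2}, where the parity condition appears as well. Measures on $E_L$ with independent blocks of digits were used by Kaufman \cite{Ka}. Proposition \ref{dimension} contains Jarn\'ik's theorem \cite{J} that $\dim\BA=1$, which we do not assume.
\end{rem}

We prove Proposition \ref{limit} in \S\ref{leaves}, and Proposition \ref{dimension} and Theorem \ref{main} in \S\ref{random}. The last section records two by-products.

\section{Continued fractions and stable leaves in $X$}\label{leaves}

We use two textbook facts about lattices \cite{Ca}. By Minkowski's theorem, a closed rectangle of area $4$ centered at the origin contains a nonzero point of any $\Lambda\in X$. By Mahler's criterion, a subset of $X$ is precompact if and only if the nonzero vectors of its lattices are uniformly bounded away from $0$.

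\begin{proof}[Proof of Proposition \ref{dictionary}]
For $t\ge0$, a nonzero vector $\big(e^t(q\alpha-p),e^{-t}q\big)$ of $g_t\Lambda_\alpha$ either has $q=0$ and length at least $1$, or has the product of its coordinates bounded away from $0$. So $g_{\R_{\ge0}}\Lambda_\alpha$ is precompact, which gives (i). Next, $\operatorname{diag}(cT^{-1},T)=\sqrt c\,g_{-t}$ for $e^t=T/\sqrt c$. Thus $\alpha\in\DI_\nu$ if and only if $\limsup_{t\to\infty}\lambda_\nu(g_t\Lambda_\alpha)<r_\nu$. By precompactness this upper limit equals $\max_{\omega(\alpha)}\lambda_\nu$, which gives (ii).
\end{proof}

We also recall the basic formulas of continued fractions \cite{Kh}. Let $w=(a_1,\dots,a_n)$ be a word of positive integers, and let $p_j/q_j$ be the convergents of $[0;a_1,\dots,a_n]$. Here $p_0=q_{-1}=0$, $q_0=1$ and $q_j=a_jq_{j-1}+q_{j-2}$. Then $p_{n-1}q_n-p_nq_{n-1}=(-1)^n$, and
\begin{equation}\label{phi}
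\phi_w(\xi):=[0;a_1,\dots,a_{n-1},a_n+\xi]=\frac{p_n+p_{n-1}\xi}{q_n+q_{n-1}\xi}\qquad(0\le\xi\le1).
\end{equation}
The irrational points of the interval $I_w:=\phi_w([0,1])$ are those whose expansion begins with $w$. Its length is $|I_w|=1/\big(q_n(q_n+q_{n-1})\big)$. For any further word $w'$ we have
\begin{equation}\label{lengths}
|I_w|\le2^{-n}\qquad\text{and}\qquad|I_{ww'}|\ge\tfrac12|I_w||I_{w'}|.
\end{equation}
The first bound holds because $q_j(q_j+q_{j-1})\ge(q_{j-1}+q_{j-2})\cdot2q_{j-1}$. The second holds because $I_{ww'}=\phi_w(I_{w'})$ and $|\phi_w'|\ge(q_n+q_{n-1})^{-2}\ge\frac12|I_w|$.

The next two lemmas show that the trajectory of $\Lambda_\alpha$ and the backward orbit of $\Lambda$ both pass through arcs of the form $\{v_y\Lambda_\xi:|y|\le1\}$. The flow contracts such arcs, since
\begin{equation}\label{contract}
g_tv_yg_{-t}=v_{ye^{-2t}}.
\end{equation}

\begin{lem}\label{forward}
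If $w$ has even length $n$ and $\alpha=\phi_w(\xi)$, then $g_s\Lambda_\alpha=v_z\Lambda_\xi$ for some $s\ge\log q_n$ and $|z|\le1$.
\end{lem}

\begin{proof}
Put $e^s:=q_n+q_{n-1}\xi$ and $z:=-q_{n-1}e^{-s}$. By \eqref{phi},
\begin{equation*}
u_\alpha\begin{bmatrix}p_{n-1}&-p_n\\-q_{n-1}&q_n\end{bmatrix}
=\begin{bmatrix}e^{-s}&\xi e^{-s}\\-q_{n-1}&q_n\end{bmatrix}
=g_{-s}v_zu_\xi.
\end{equation*}
The integer matrix on the left has determinant $1$, so it preserves $\Z^2$.
\end{proof}

\begin{lem}\label{backward}
Let $\delta:=\delta(\Lambda)>0$ and $L\ge2/\delta$. Then there are arbitrarily large $t$ such that $g_{-t}\Lambda=v_y\Lambda_\xi$ for some $|y|\le1$ and $\xi\in E_L$.
\end{lem}

\begin{proof}
Let $R>0$. By Minkowski's theorem, $\Lambda$ has a nonzero, and hence a primitive, vector $(x_1,x_2)$ with $0\le x_1\le R$ and $|x_2|\le R^{-1}$. Put $y:=x_1x_2$. Then $\delta\le|y|\le1$, so $x_1=e^t$ with $t\ge\log(\delta R)$, which is as large as we wish. The unimodular lattice $v_{-y}g_{-t}\Lambda$ has $(1,0)$ as a primitive vector. It therefore equals $\Lambda_\xi$ for some $\xi\in[0,1)$.

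Suppose that $q\in\N$, $p\in\Z$ and $\theta:=q\xi-p$ satisfies $|\theta|\le1$. Then $(\theta,q+y\theta)$ is a nonzero vector of $v_y\Lambda_\xi=g_{-t}\Lambda$, so
\begin{equation*}
\delta\le|\theta|\,|q+y\theta|\le2q|q\xi-p|.
\end{equation*}
In particular $\xi=[0;a_1,a_2,\dots]$ is irrational. Its convergents satisfy the standard inequality $q_n|q_n\xi-p_n|<1/a_{n+1}$. Hence $a_{n+1}<2/\delta\le L$ for all $n\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
Let $\alpha=[0;a_1,a_2,\dots]\in D_L$, and take $t,y,\xi$ from Lemma \ref{backward}. Every initial word of $\xi$ occurs in $\alpha$ at infinitely many even positions. So by \eqref{lengths} the tails $\xi_n:=[0;a_{n+1},a_{n+2},\dots]$ converge to $\xi$ along a sequence of even $n\to\infty$. For these $n$, Lemma \ref{forward} gives $g_{s_n}\Lambda_\alpha=v_{z_n}\Lambda_{\xi_n}$ with $s_n\to\infty$ and $|z_n|\le1$. Passing to a subsequence, we find $z\in[-1,1]$ with $v_z\Lambda_\xi\in\omega(\alpha)$. By invariance and \eqref{contract}, $\omega(\alpha)$ also contains
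\begin{equation*}
g_tv_z\Lambda_\xi=g_tv_{z-y}g_{-t}\Lambda=v_{(z-y)e^{-2t}}\Lambda.
\end{equation*}
Here $|z-y|\le2$ and $t$ is arbitrarily large. Since $\omega(\alpha)$ is closed, it contains $\Lambda$.
\end{proof}

\section{Many bounded continued fractions containing every word}\label{random}

We use the mass distribution principle \cite[Chapter 4]{F}: if a Borel probability measure $\mu$ on $\R$ satisfies $\mu(J)\le C|J|^\sigma$ for all intervals $J$ with $0<|J|\le1$, then every Borel set of positive $\mu$-measure has Hausdorff dimension at least $\sigma$.

\begin{proof}[Proof of Proposition \ref{dimension}]
Fix an even $m\ge4$. The intervals $I_w$, $w\in\N^m$, have disjoint interiors and cover all irrationals in $(0,1)$, so their lengths add up to $1$. Hence for all large $L$,
\begin{equation*}
Z:=\sum_{w\in\{1,\dots,L\}^m}|I_w|\ge\frac12.
\end{equation*}
Choose blocks $w_1,w_2,\ldots\in\{1,\dots,L\}^m$ independently, each equal to $w$ with probability $|I_w|/Z$. Let $\mu$ be the distribution of the number whose digit sequence is $w_1w_2\cdots$.

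Any word in the digits $1,\dots,L$ is the beginning of a string of $k$ blocks, for some $k$. The events that $w_{jk+1}\cdots w_{jk+k}$ equals this string, $j\ge0$, are independent and have the same positive probability. Almost surely infinitely many of them occur. Since $m$ is even and there are only countably many words, $\mu(D_L)=1$.

By \eqref{lengths}, for any $n$ blocks $w_1,\dots,w_n$,
\begin{equation*}
\mu(I_{w_1\cdots w_n})=\prod_{i=1}^n\frac{|I_{w_i}|}{Z}\le4^n|I_{w_1\cdots w_n}|.
\end{equation*}
Given an interval $J$ with $0<|J|\le1$, choose $n\ge0$ with $2^{-m(n+1)}<|J|\le2^{-mn}$. The intervals $I_{w_1\cdots w_n}$ have disjoint interiors and lengths at most $2^{-mn}$. So those meeting $J$ have total length at most $3\cdot2^{-mn}$, and
\begin{equation*}
\mu(J)\le3\cdot4^n2^{-mn}=3\,(2^{-mn})^{1-2/m}\le3\cdot2^m|J|^{1-2/m}.
\end{equation*}
Thus $\dim D_L\ge1-2/m$ for all large $L$, and $m$ can be taken arbitrarily large.
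\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Mahler's criterion and the identity
\begin{equation}\label{mahler}
\inf_{t\in\R}\|g_t(x_1,x_2)\|_\infty=|x_1x_2|^{1/2}
\end{equation}
show that $\delta(\Lambda)>0$. By Proposition \ref{limit}, for all large $L$ the set $D_L$ is contained in $\{\alpha\in\BA:\Lambda\in\omega(\alpha)\}$. By Proposition \ref{dimension} the latter set has dimension $1$.

Now let $V$ be a nonempty open interval. As $\Lambda_{\alpha+1}=\Lambda_\alpha$, we may assume that $V$ meets $(0,1)$, and then $V\supset I_w$ for some word $w$ of even length. For large $L$ the bi-Lipschitz map $\phi_w$ sends $D_L$ into $D_L\cap V$. Hence $\dim(D_L\cap V)\to1$ as well.

(b) By Proposition \ref{dictionary}(i), $\Lambda\notin\omega(\alpha)$. So for some $t_0>0$ the complement of $\overline{g_{\R_{>t_0}}\Lambda_\alpha}$ is a neighborhood of $\Lambda$.
\end{proof}

\section{Further remarks on limit sets and the Euclidean norm}

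The lattice $\Lambda$ enters the proof only through a lower bound for $\delta(\Lambda)$. By \eqref{mahler} this bound is uniform over any compact $g_\R$-invariant set $B\subset X$. So $\omega(\alpha)\supset B$ for all large $L$ and all $\alpha\in D_L$, and $\{\alpha\in\BA:\omega(\alpha)\supset B\}$ has dimension $1$ in every open interval. This was obtained by means of mixing, in a more general setting, in \cite[Theorems 1.4 and 2.5]{EKR}.

The bound on $L$ is also explicit. For the Euclidean norm, the critical locus consists of the rotations of the unimodular hexagonal lattice. Identifying $\R^2$ with $\mathbb C$, consider
\begin{equation*}
\Lambda=(2/\sqrt3)^{1/2}e^{\pi i/4}\big(\Z+e^{2\pi i/3}\Z\big).
\end{equation*}
For the vector corresponding to $a+be^{2\pi i/3}$ we have $x_1x_2=(2a^2-2ab-b^2)/(2\sqrt3)$. The form in the numerator has discriminant $12$, so it does not vanish on $\Z^2\nz$, and $2/\delta(\Lambda)\le4\sqrt3<7$. Therefore, for $L\ge7$, no element of $D_L$ is Dirichlet improvable in the Euclidean norm. This recovers the Euclidean case of \cite[Theorem 1.7]{KR2} without Schmidt games.

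\end{document}
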